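\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,theorem}
\usepackage{hyperref}

\title{A short proof of existence and blow-up for the\\ non-local mean-field equation on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{cor}[trm]{Corollary}
\newtheorem{lemma}[trm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\hl}{(-\Delta)^{\frac12}}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}
\DeclareMathOperator{\loc}{loc}

\begin{document}
\maketitle

\begin{abstract}
DelaTorre, Hyder, Martinazzi and Sire showed that the Dirichlet problem for
$$\hl u=\rho\frac{e^u}{\int_Ie^udx}\quad\text{in }I=(-1,1)$$
is solvable exactly when $\rho<2\pi$, and described its blowing-up solutions. We obtain both results by inserting two test functions in one integral identity. The proof needs no moving planes, no rescaling and no classification of entire solutions, and it gives the explicit bound $u\le 6\rho/(2\pi-\rho)$.
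\end{abstract}

\section{Introduction}
Let $I=(-1,1)$ and $\rho>0$. This note is about the equation
\begin{equation}\label{eq}
\hl u=\rho\frac{e^{u}}{\int_Ie^{u}dx}\quad\text{in }I,
\end{equation}
with the exterior condition
\begin{equation}\label{ext}
u=0\quad\text{in }\R\setminus I.
\end{equation}
On test functions the operator is given by
\begin{equation}\label{pv}
\hl\vp(x)=\frac1\pi P.V.\int_\R\frac{\vp(x)-\vp(y)}{(x-y)^2}dy,
\end{equation}
and $\hl u=f$ in $I$ means that $\int_\R u\,\hl\vp\,dx=\int_If\vp\,dx$ for all $\vp\in C_c^\infty(I)$. By a solution we mean a function $u\in C^0(\R)$ satisfying \eqref{eq}-\eqref{ext} in this sense. We shall see that such functions belong to $C^{0,\frac12}(\R)\cap C^\infty(I)$, so they are the same solutions as those considered in \cite{DHMS}.

\medskip

The model for this problem is the mean-field equation on a bounded planar domain. There solutions exist for $\rho<8\pi$, by Caglioti-Lions-Marchioro-Pulvirenti \cite{CLMP} and Kiessling \cite{Kie}, and the loss of compactness is described by the theory of Brezis-Merle \cite{BM} and Li-Shafrir \cite{LS}. In dimension one, the blow-up analysis on the circle is due to Da Lio-Martinazzi-Rivi\`ere \cite{DMR}. Uniqueness on the line was studied by Ahrend-Lenzmann \cite{AL}, and concentrating solutions on unions of intervals were constructed by Cozzi-Fern\'andez \cite{CF}.

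For \eqref{eq}-\eqref{ext}, DelaTorre-Hyder-Martinazzi-Sire \cite{DHMS} proved the two theorems below. In the first, $G_0$ denotes the Green function of $I$ with pole at the origin, see \eqref{Green}.

\begin{trm}\label{trm1}
Let $u_k$ solve \eqref{eq}-\eqref{ext} with $\rho=\rho_k>0$. After passing to a subsequence, one of two cases holds.
\begin{itemize}
\item[(i)] The sequence $(u_k)$ is bounded in $C^{0,\frac12}(\R)$ and in $C^\ell_{\loc}(I)$ for all $\ell\in\mathbb N$.
\item[(ii)] We have $\rho_k\uparrow2\pi$, $u_k(0)\to\infty$ and, for all $\sigma\in(0,\frac12)$,
\begin{equation}\label{conv}
u_k\to2\pi G_0\quad\text{in }C^{0,\sigma}_{\loc}(\R\setminus\{0\}).
\end{equation}
\end{itemize}
\end{trm}

The second theorem settles solvability. We state it with a quantitative estimate, which is not in \cite{DHMS} and comes out of the present proof.

\begin{trm}\label{trm2}
Problem \eqref{eq}-\eqref{ext} has a solution if and only if $\rho<2\pi$. Every solution $u_\rho$ is positive in $I$ and satisfies
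\begin{equation}\label{bounds}
\frac{\rho}{2\pi}\log\frac{2\pi}{2\pi-\rho}\le u_\rho(0)\le\max_{\R}u_\rho\le\frac{6\rho}{2\pi-\rho}.
\end{equation}
In particular $u_\rho(0)\to\infty$ as $\rho\uparrow2\pi$.
\end{trm}

The proof in \cite{DHMS}, the only one we know of, first shows that solutions are even and monotone, using moving planes and a non-local Hopf lemma. Symmetry is then used in a Pohozaev inequality. The main step is to rescale at the maximum, control the tails of the rescaled functions, and identify their limit through the classification of solutions of $\hl\eta=e^\eta$ on $\R$.

We argue differently. In the variable $t$ defined by $x=\tanh t$, the Green operator is the convolution with an explicit kernel $K$. Solutions then satisfy a Pohozaev-type identity with an arbitrary test function $a$ and no boundary terms (Proposition \ref{poho}). The choice $a(t)=\tanh t$ gives $\rho<2\pi$, together with concentration at the origin as $\rho\uparrow2\pi$. The choice $a(t)=(t-\tau)K(t-\tau)$ is the key point. It makes the value of the solution at $\tau$ appear on both sides of the identity, with coefficients $1$ and $\frac\rho{2\pi}$, and the a priori bound follows by absorption. The only outside results needed are the formula for the Green function, one Fourier integral, standard embedding theorems and Schaefer's fixed-point theorem.

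\medskip

Several ingredients have a history. The convolution form reflects the classical M\"obius invariance of the Green function. Symmetrizing a singular kernel against a test field is standard for the Euler equations \cite{Sch}, for random matrices \cite{Joh} and for the Keller-Segel system \cite{SS}, where the second moment detects the critical mass \cite{BDP}. With the dilation field it gives the Pohozaev identities of \cite{DHMS} and \cite{AL}, and the first-order equation \eqref{ode} is analogous to the one used in \cite{AL}. General fields appear in the fractional identity of Djitte-Fall-Weth \cite{DFW}, and weighted fields for Riesz kernels in \cite{Rie}. Closest in spirit to our a priori bound is the work of Fournier-Tardy \cite{FT}, who reach the Keller-Segel threshold $8\pi$ by means of a singular two-particle moment and an elementary monotonicity inequality. The fixed-point argument of Section \ref{sec4} is the one of \cite{DHMS}.

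\section{Preliminaries}

For $x\in\bar I$ and $y\in I$ set
\begin{equation}\label{Green}
G_x(y):=\frac1\pi\log\frac{N(x,y)}{|x-y|},\qquad N(x,y):=1-xy+\sqrt{(1-x^2)(1-y^2)},
\end{equation}
and let $G_x(y):=0$ if $|x|>1$ or $|y|\ge1$. This kernel is symmetric and vanishes for $x=\pm1$. It is the Green function of $I$, that is,
\begin{equation}\label{delta}
\hl G_x=\delta_x\quad\text{in }I,\quad\text{for every }x\in I,
\end{equation}
see \cite{BGR,Buc}. We write $\G f(x):=\int_IG_x(y)f(y)dy$. The following linear facts are proved in the Appendix.

\begin{lemma}\label{linear}
For $x,x'\in\bar I$ and $y\in I\setminus\{x,x'\}$ we have
\begin{equation}\label{holder}
G_x(y)-G_{x'}(y)\le\sqrt{|x-x'|}\left(\frac1{\sqrt{1-|y|}}+\frac1{\sqrt{|x-y|}}\right).
\end{equation}
If $f\in C^0(\bar I)$, then $\|\G f\|_{C^{0,\frac12}(\R)}\le C\|f\|_{L^\infty}$, and $\G f$ is the only continuous solution of $\hl u=f$ in $I$ which vanishes outside $I$.
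\end{lemma}

Thus a continuous function $u$ solves \eqref{eq}-\eqref{ext} if and only if
\begin{equation}\label{rep}
u=\G f,\qquad\text{where}\quad f:=\lambda e^u\ \text{ on }\bar I,\quad\lambda:=\frac{\rho}{\int_Ie^udx}.
\end{equation}

Now put $x=\tanh t$ and $y=\tanh s$. Then
$$N(x,y)=\frac{\cosh(t-s)+1}{\cosh t\cosh s},\qquad x-y=\frac{\sinh(t-s)}{\cosh t\cosh s},$$
and therefore
$$G_x(y)=K(t-s),\qquad K(t):=\frac1\pi\log\coth\frac{|t|}2.$$
The kernel $K$ is even, positive, integrable and decreasing in $|t|$. Moreover
\begin{equation}\label{K}
K'(t)=-\frac1{\pi\sinh t},\qquad K(t)\le\frac1{\pi|t|},
\end{equation}
the inequality because $\pi K(t)\le\sinh(\pi K(t))=1/|\sinh t|$. In particular, every solution is positive in $I$, and hence $\lambda\le\rho/2$.

Given a solution $u$, we set
$$v(t):=u(\tanh t),\qquad g(t):=\frac{\lambda e^{v(t)}}{\cosh^2t}.$$
Then $g(t)dt=f(x)dx$, and \eqref{rep} becomes
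\begin{equation}\label{convol}
v=K*g,\qquad\int_\R g\,dt=\rho.
\end{equation}

\begin{lemma}\label{reg}
Let $u$ be a solution with $\rho\le M$ and $u\le M$. Then the norms of $u$ in $C^{0,\frac12}(\R)$ and of $v$ in $C^\ell(\R)$, $\ell\in\mathbb N$, are bounded in terms of $M$ and $\ell$ only.
\end{lemma}

\begin{proof}
Since $f\le Me^M$, the bound on $u$ follows from Lemma \ref{linear}. By \eqref{K} and \cite[3.981.1]{GR},
$$\int_\R K(t)e^{-i\xi t}dt=\frac2{\pi\xi}\int_0^\infty\frac{\sin\xi t}{\sinh t}dt=\frac{\tanh(\pi\xi/2)}{\xi},$$
so convolution with $K$ is bounded from $H^\ell(\R)$ to $H^{\ell+1}(\R)$. We start from $g$, which is bounded in $L^2$, so that $v$ is bounded in $H^1$. For $\ell\ge1$, a bound on $v$ in $H^\ell$ gives one on $g=\lambda e^v\cosh^{-2}t$ in $H^\ell$, hence one on $v$ in $H^{\ell+1}$. We conclude by induction and the Sobolev embedding.
\end{proof}

Consequently $g$ is smooth, it satisfies
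\begin{equation}\label{ode}
g'=(v'-2\tanh t)\,g,
\end{equation}
and $g,g'\in L^1(\R)\cap L^\infty(\R)$. This leads to the identity on which everything rests.

\begin{prop}\label{poho}
Let $u$ be a solution, and let $a:\R\to\R$ be absolutely continuous with $a'\in L^1(\R)$. Then
\begin{equation}\label{id}
\int_\R\big(a'(t)-2a(t)\tanh t\big)g(t)\,dt=\frac1{2\pi}\iint_{\R^2}\frac{a(t)-a(s)}{\sinh(t-s)}\,g(t)g(s)\,dtds.
\end{equation}
\end{prop}

\begin{proof}
The function $a$ is bounded. Integrating by parts and using \eqref{ode}, we see that the left-hand side equals $-\int_\R agv'dt$. The truncated kernels $K_\ve:=\min\{K,K(\ve)\}$ are Lipschitz and converge to $K$ in $L^1$ as $\ve\to0$. Hence $K_\ve'*g=K_\ve*g'\to K*g'=v'$ uniformly, and by \eqref{K}
\begin{align*}
-\int_\R agv'dt&=\lim_{\ve\to0}\frac1\pi\iint_{|t-s|>\ve}\frac{a(t)}{\sinh(t-s)}g(t)g(s)\,dtds\\
&=\lim_{\ve\to0}\frac1{2\pi}\iint_{|t-s|>\ve}\frac{a(t)-a(s)}{\sinh(t-s)}g(t)g(s)\,dtds,
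\end{align*}
where we averaged with the expression obtained by exchanging $t$ and $s$. The last integrand is integrable on all of $\R^2$, because $g$ is bounded, $\int_\R|a(s+h)-a(s)|ds\le|h|\|a'\|_{L^1}$, and $h/\sinh h$ is integrable.
\end{proof}

\begin{cor}\label{moment}
If $u$ is a solution, then $\rho<2\pi$. More precisely,
\begin{equation}\label{mu}
0<\mu:=\frac1\rho\int_Ix^2f\,dx\le1-\frac\rho{2\pi},\qquad u(0)\ge\frac\rho{2\pi}\log\frac{2\pi}{2\pi-\rho}.
\end{equation}
\end{cor}

\begin{proof}
Take $a(t)=\tanh t$. The kernel in \eqref{id} is then $1/(\cosh t\cosh s)$, and in the variable $x$ the identity reads
$$\int_I(1-3x^2)f\,dx=\frac1{2\pi}\left(\int_I\sqrt{1-x^2}\,f\,dx\right)^2.$$
Since $0<\mu<1$ and $\sqrt{1-x^2}\ge1-x^2$, we get
$$\rho(1-\mu)^3\ge\rho(1-3\mu)\ge\frac{\rho^2}{2\pi}(1-\mu)^2,$$
which is the bound on $\mu$. Finally $G_0(y)\ge-\frac1{2\pi}\log y^2$ on $I$, so Jensen's inequality for the probability measure $f\,dy/\rho$ gives $u(0)\ge-\frac\rho{2\pi}\log\mu$.
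\end{proof}

\section{Proof of Theorem \ref{trm1}}

The second test function yields a global bound and a bound away from the origin at the same time.

\begin{lemma}\label{upper}
Every solution $u$ satisfies
\begin{itemize}
\item[i)] $u\le\dfrac{6\rho}{2\pi-\rho}$ in $I$;
\item[ii)] $u(x)\le\dfrac{22\pi}{|x|}$ whenever $x^2\ge2\pi-\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b(t):=tK(t)$, with $b(0)=0$. By \eqref{K}, $b$ is absolutely continuous, $b'\in L^1(\R)$, and
$$|b|\le\frac1\pi,\qquad b'(t)=K(t)-\frac t{\pi\sinh t}\ge K(t)-\frac1\pi.$$
Fix $\tau\in\R$ and take $a(t)=b(t-\tau)$ in \eqref{id}. By \eqref{convol} the left-hand side is at least $v(\tau)-3\rho/\pi$. Hence
\begin{equation}\label{main}
2\pi v(\tau)-6\rho\le\iint_{\R^2}Q(t,s)\,g(\tau+t)g(\tau+s)\,dtds,\qquad Q(t,s):=\frac{b(t)-b(s)}{\sinh(t-s)}.
\end{equation}
For distinct non-zero $t,s$ we have
$$\frac{b(t)-b(s)}{t-s}=\frac{K(t)+K(s)}2+\frac{(t^2-s^2)(K(t)-K(s))}{2(t-s)^2},$$
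and the last term is non-positive because $K$ is decreasing in $|t|$. Since $K>0$ and $0<h/\sinh h\le1$, it follows that
\begin{equation}\label{Q}
Q(t,s)\le\frac{K(t)+K(s)}2.
\end{equation}
So the integral in \eqref{main} is at most $\rho\,v(\tau)$. As $\rho<2\pi$, this proves $i)$.

\medskip

For $ii)$, let $\delta>0$ and $(t,s)\notin(-\delta,\delta)^2$. Then either $|t-s|\ge\delta/2$, or both $|t|$ and $|s|$ are at least $\delta/2$. Using $|b|\le1/\pi$ in the first case, and \eqref{Q}, \eqref{K} in the second, we find $Q(t,s)\le4/(\pi\delta)$. Inside the square we use \eqref{Q}. Then \eqref{main} gives
\begin{equation}\label{local}
(2\pi-m)\,v(\tau)\le6\rho+\frac{4\rho^2}{\pi\delta},\qquad m:=\int_{\tau-\delta}^{\tau+\delta}g\,dt.
\end{equation}
Now let $x=\tanh\tau$ satisfy $x^2\ge2\pi-\rho$, and choose $\delta=|\tau|/2\ge|x|/2$. For $|t-\tau|<\delta$ we have $|\tanh t|\ge\tanh(|\tau|/2)\ge|x|/2$. Therefore, by \eqref{mu},
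$$m\le\frac4{x^2}\int_Iy^2f\,dy\le\frac{4(2\pi-\rho)}{x^2}\le4.$$
Since $2\pi-4>2$ and $\rho<2\pi$, \eqref{local} yields $2u(x)\le12\pi+32\pi/|x|\le44\pi/|x|$. For $|x|\ge1$ there is nothing to prove.
\end{proof}

\noindent\emph{Proof of Theorem \ref{trm1}.}
By Corollary \ref{moment}, $\rho_k<2\pi$ for all $k$. If $\sup_k\rho_k<2\pi$, then $(u_k)$ is uniformly bounded by part $i)$ of Lemma \ref{upper}, and Lemma \ref{reg} gives Case \emph{(i)}.

Otherwise $\rho_k\uparrow2\pi$ along a subsequence, and $u_k(0)\to\infty$ by \eqref{mu}. It remains to prove \eqref{conv}. Let $f_k$ and $\mu_k$ be the quantities in \eqref{rep} and \eqref{mu} associated with $u_k$, so that $\mu_k\to0$.

\medskip

\noindent\textbf{Step 1} For $\ve\in(0,1)$, the sequence $(u_k)$ is bounded in $C^{0,\frac12}(\{|x|\ge\ve\})$.

By part $ii)$ of Lemma \ref{upper}, $f_k\le\pi e^{u_k}\le C(\ve)$ on $\{\ve/2\le|y|\le1\}$ for $k$ large. Take $\ve\le|x|,|x'|\le1$ and integrate \eqref{holder} against $f_k(y)dy$. On $\{|y|<\ve/2\}$ the bracket in \eqref{holder} is bounded by $C(\ve)$ and $f_k$ has mass less than $2\pi$. On the rest of $I$, $f_k$ is bounded and the bracket has integral at most $8$. Thus $u_k(x)-u_k(x')\le C(\ve)\sqrt{|x-x'|}$. Exchanging $x$ and $x'$ and recalling \eqref{ext}, we obtain the claim.

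\medskip

\noindent\textbf{Step 2} We have $u_k\to2\pi G_0$ as distributions in $I$.

Let $\vp\in C_c^\infty(I)$. Then $\G\vp\in C^{0,\frac12}(\R)$, and $\int_I|y|^{\frac12}f_kdy\le\rho_k\mu_k^{1/4}\to0$ by H\"older's inequality. By the symmetry of the Green function,
$$\int_Iu_k\vp\,dx=\int_If_k\,\G\vp\,dy=\rho_k\,\G\vp(0)+o(1)\to2\pi\int_IG_0\vp\,dx.$$

By Step 1 and the Arzel\`a-Ascoli theorem, $(u_k)$ is precompact in $C^{0,\sigma}_{\loc}(\R\setminus\{0\})$ for $\sigma<\frac12$. By Step 2 and \eqref{ext}, its only limit point is $2\pi G_0$.
\hfill$\square$

\section{Proof of Theorem \ref{trm2}}\label{sec4}

Positivity was noted after \eqref{K}. Non-existence for $\rho\ge2\pi$ and the estimates \eqref{bounds} are contained in Corollary \ref{moment} and Lemma \ref{upper}.

For existence we use Schaefer's theorem \cite[Theorem 11.3]{GT}: a continuous compact map $T$ of a Banach space into itself has a fixed point, provided the solutions of $u=\theta T(u)$ with $\theta\in[0,1]$ form a bounded set. Fix $\rho\in(0,2\pi)$ and define
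$$T(u):=\G\left(\frac{\rho e^u}{\int_Ie^udx}\right),\qquad u\in C^0(\bar I).$$
By Lemma \ref{linear}, $T$ is continuous on $C^0(\bar I)$ and sends bounded sets to bounded subsets of $C^{0,\frac12}(\bar I)$, so it is compact. If $u=\theta T(u)$ with $\theta\in(0,1]$, then $u$, extended by zero, solves \eqref{eq}-\eqref{ext} with parameter $\theta\rho$. Lemma \ref{upper} gives
$$0\le u\le\frac{6\theta\rho}{2\pi-\theta\rho}\le\frac{6\rho}{2\pi-\rho},$$
and this is trivially true for $\theta=0$. Hence $T$ has a fixed point, which is a solution by \eqref{rep}.
\hfill$\square$

\section{Appendix}

For completeness we prove the linear statements of Lemma \ref{linear}. Put $h=|x-x'|$ and $d=1-|y|$. Then $N(x',y)\ge d$ and
$$N(x,y)-N(x',y)\le h+\sqrt{(1-y^2)\,|x^2-x'^2|}\le h+2\sqrt{dh}.$$
Together with the triangle inequality, this gives
$$\frac{N(x,y)}{N(x',y)}\le\left(1+\sqrt{\frac hd}\right)^2,\qquad\frac{|x'-y|}{|x-y|}\le\left(1+\sqrt{\frac h{|x-y|}}\right)^2.$$
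Taking logarithms and using $\frac2\pi\log(1+r)\le r$, we get \eqref{holder}. The H\"older estimate follows by integrating \eqref{holder} against the positive and negative parts of $f$, since $\G f=0$ outside $I$.

By \eqref{delta} and Fubini's theorem, $\hl\G f=f$ in $I$. Let $w$ be the difference of two continuous solutions vanishing outside $I$, and let $w_\ve\in C_c^\infty(\R)$ be its mollification at scale $\ve$. Then $\hl w_\ve=0$ on $\{|x|<1-\ve\}$. By \eqref{pv}, $w_\ve$ cannot attain a positive global maximum or a negative global minimum in this set. Therefore $\max_\R|w_\ve|=\max_{|x|\ge1-\ve}|w_\ve|$, which tends to $0$ as $\ve\to0$. Thus $w=0$.
\hfill$\square$

\end{document}
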